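\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\dd}{\mathfrak d}
\newcommand{\PP}{\mathfrak P}\newcommand{\QQ}{\mathfrak Q}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Meas}{Meas}\DeclareMathOperator{\Div}{Div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
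\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A Gross--Zagier formula for Borcherds cocycles]{A Gross--Zagier formula for Borcherds cocycles on split orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Borcherds cocycles of the even unimodular lattice of signature $(d,d)$, for every even $d\geq4$, at points with multiplication by a totally real field. To such a point we attach numbers $\alpha_m$ in a ring class field, with a factorization of Gross--Zagier type. We prove that their $p$-adic logarithms differ from those of the values of the rational cocycles by the coefficients of a $p$-adic modular form. As an application, we compute special values of $p$-adic Borcherds products as explicit limits of the $\alpha_m$.
\end{abstract}

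\maketitle

\section{Introduction}

The infinite product that Schwagenscheidt \cite{Sch} attaches to a harmonic Maass form of weight $1/2$ is modular only up to a cocycle. This cocycle is built from quotients $(z-w)/(z-w')$, where $w,w'$ are the endpoints of the geodesics of a given discriminant that cross a path. Its logarithmic derivative gives the rational period functions of Duke, Imamoglu and T\'oth \cite{DIT}. Darmon and Vonk \cite{DV} formed $p$-adic limits of such cocycles and conjectured that their values at real quadratic points behave like singular moduli. Darmon, Gehrmann and Lipnowski \cite{DGL} extended the conjecture to orthogonal groups of any signature, and Gehrmann \cite{Ge} studied the underlying rational cocycles. As far as we know, no formula relating these values to class fields was available for indefinite forms in more than four variables. We prove such a formula for split forms of arbitrarily large rank.

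\subsection{Values of rational cocycles}
Let $d\geq4$ be even, let $L=\Z^{2d}$ with $Q=x_1y_1+\dots+x_dy_d$, and put $V=L\otimes\Q$. Let $\Gamma$ be the group of automorphisms of $L$ in the identity component of $\SO(V_\R)$. Fix a prime $p\geq5$, and normalize the $p$-adic logarithm by $\log_pp=0$.

A \emph{special point} $\xi$ is given by a totally real field $E\subset\operatorname{End}(V)$ of degree $2d$ and an embedding $\iota:E\to\C_p$. We require that the adjoint map induces a nontrivial involution of $E$, with fixed field $F$, and that
\begin{enumerate}
\item[(a)] $\OO_EL=L$, and $E/F$ is unramified;
\item[(b)] $p\OO_F=\p\p'$, where the primes $\p,\p'$ are inert in $E$, $\p'$ has degree one, and $\iota$ induces $\p$.
\end{enumerate}
The point itself is the isotropic line in $V\otimes\C_p$ dual to the linear form $\iota$ on $V\cong E$. Condition (a) replaces the hypothesis of coprime fundamental discriminants in \cite{GZ}. For $p$ unramified in $E$, condition (b) says that this line lies in the $p$-adic symmetric space $X_p$ of \cite{DGL}.

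The totally positive units of relative norm one form a group $U\subset\Gamma$ with a basis $u_1,\dots,u_d$. It acts on a flat in the real symmetric space with a fundamental domain $D$, which we orient. A vector $x$ of positive norm defines a cycle of codimension $d$, which meets $D$ with some multiplicity $n(D,x)$. Put
\begin{equation}\label{eq:R}
R_m(\xi)=\prod_{x\in L,\ Q(x)=m}x^{n(D,x)}\ \prod_{i=1}^du_i^{-\lk_i(m)}\ \in E^\times\otimes\Q .
\end{equation}
Here $\lk_i(m)$ is the linking number of the cycles of norm $m$ with the $i$-th face of $D$, see Section \ref{sec:special}. Products of powers of the $R_m(\xi)$ are the values at $\xi$ of $d$-cocycles for $\Gamma$ with values in rational functions. These are the analogues of the cocycle in \cite{Sch}.

\subsection{Singular moduli for totally real fields}
Let $H$ be the narrow ring class field of $E/F$ of conductor one, and extend $\iota$ to $H$. In Section \ref{sec:alpha} we define canonical elements $\alpha_m(\xi)\in H^\times\otimes\Q$ by their factorization
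\[
\operatorname{div}\alpha_m(\xi)=\sum_{\substack{\nu\in\dd^{-1},\ \nu\gg0\\ \tr\nu=m}}e(\nu)\sum_{x\in\mathcal X(\nu)}\sgn(x)\,\QQ(x).
\]
Here $\dd$ is the different of $F$, $\mathcal X(\nu)$ is an explicit finite set, and $\QQ(x)$ is an explicit prime of $H$ above an inert prime dividing $\nu\dd$. Apart from the signs, this is the shape of the CM value formulas of Gross and Zagier \cite{GZ} and of Bruinier, Kudla and Yang \cite{BKY}. The $\alpha_m(\xi)$ obey a Shimura reciprocity law. They generate the subfield of $H$ cut out by the totally odd characters (Remark \ref{rem:alpha}).

We call a formal sum $Z=\sum n_j\xi_j$ of special points \emph{null-homologous} if $\sum n_j[D_{\xi_j}]=0$ in $H_d(\Gamma,\Z)$. This homology group is finitely generated, and the fields may vary with $j$. We write $\log_pR_m[Z]=\sum n_j\log_p\iota_j(R_m(\xi_j))$, and likewise for $\alpha_m$. Our main result compares the elementary numbers $R_m$ with the $\alpha_m$.

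\begin{theorem}\label{thm:A}
Let $Z$ be null-homologous. Then there is a constant $a_0$ such that
\[
a_0+\sum_{m\geq1}\big(\log_pR_m[Z]-\log_p\alpha_m[Z]\big)q^m
\]
is a $p$-adic modular form of weight $d$ and tame level one.
\end{theorem}

\subsection{$p$-adic Borcherds products}
Let $\Gamma_p$ be defined like $\Gamma$, with $L[1/p]$ in place of $L$, and let $\mathcal M^\times$ be the group of nonzero rigid meromorphic functions on $X_p$. Let $\mathscr F$ be the group of principal parts $f=\sum_{m>0,\,p^2\nmid m}c_f(-m)q^{-m}$ with integer coefficients. Each $f$ has a Kudla--Millson divisor $\mathscr D_f$ in the sense of \cite{DGL}. As in \cite{DV} we consider cocycles modulo scalars. Their values are defined in Section \ref{sec:products}.

\begin{theorem}\label{thm:B}
There is a subgroup $\mathscr F_0\subset\mathscr F$ with finitely generated quotient and the following property. For each $f\in\mathscr F_0$ there is a class $J_f\in H^d(\Gamma_p,\mathcal M^\times/\C_p^\times)$ with divisor $\mathscr D_f$ such that, for every null-homologous $Z$,
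\[
\log_pJ_f[Z]=\lim_{k\to\infty}\ \sum_{m}c_f(-m)\log_p\alpha_{mp^{2k}}[Z].
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The formula concerns the value $J_f[Z]$ itself, and not only a norm of it.
\item The definition of $\alpha_m$ also makes sense for $d=2$. There, the part of $\operatorname{div}\alpha_{mp^{2k}}$ away from $p$ does not depend on $k$, since the valuations of a contributing $\nu$ at $\p$ and $\p'$ have different parities. This fits the finite factorization conjectured in \cite{DV}. For $d\geq4$ this argument fails, and new $\nu$ can enter at every step.
\item The conjecture of \cite{DGL} predicts algebraic special values. We neither prove nor refute it. Theorem \ref{thm:B} shows that here it concerns a limit which has no evident reason to be algebraic. We expect that in large rank the conjecture has to be replaced by a formula of this kind.
\end{enumerate}
\end{remark}

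\subsection{The method}
We restrict to the diagonal a first order deformation of a Hilbert theta series of weight one. Darmon, Lauder and Rotger \cite{DLR} showed that such deformations have logarithms of algebraic numbers as coefficients. Darmon, Pozzi and Vonk \cite{DPV} introduced their diagonal restrictions into the study of RM values, and Daas \cite{Da} applied these to CM values.

In characteristic zero the units $U$ obstruct the deformation that we need. We construct it modulo $p^M$, by allowing tame ramification at auxiliary primes. This adds an indefinite theta series with torsion coefficients. We show that, up to modular forms, this series equals the linking number term in \eqref{eq:R}. That step uses the integral Kudla--Millson theory of Kallal and Venkatesh (see \cite{Kal}), and has an archimedean relative in the work of Charollois and Li \cite{CL}. The auxiliary level is removed by comparing two coprime choices. Leopoldt's conjecture is not needed.

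Section \ref{sec:prelim} collects the preliminaries and defines the $\alpha_m$. Section \ref{sec:theta} treats theta series with torsion coefficients. In Section \ref{sec:def} we construct the deformation, and in Section \ref{sec:fourier} we compute its Fourier expansion and prove Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:products}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kudla--Millson cocycle}
Let $X_\infty$ be the space of negative $d$-planes in $V_\R$. We orient its tautological bundle, and let $\sgn(\gamma)=\pm1$ describe the action of $\gamma\in\SO(V)$ on this orientation. A vector $v$ with $Q(v)>0$ gives a section of the bundle, whose zero set is a cooriented submanifold $\Delta_v$ of codimension $d$. The chains in general position with respect to all $\Delta_v$ form a resolution of $\Z$, see \cite[Section 2.4]{DGL}. We map a free $\Z[\SO(V)]$-resolution $P_\bullet$ into it. This gives intersection numbers $n(C,v)$ for $C\in P_d$. They vanish on boundaries and satisfy $n(\gamma C,\gamma v)=\sgn(\gamma)n(C,v)$. For a function $\Phi$ supported on a lattice in $V$ we put
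\[
\Theta(C,\Phi)=\sum_{Q(v)>0}n(C,v)\Phi(v)q^{Q(v)}.
\]
Each coefficient is a finite sum. We use two facts about congruence subgroups $\Gamma'$ of the identity component.
\begin{enumerate}
\item[(KM)] If $\Gamma'$ fixes a Schwartz function $\phi$ on $V\otimes\A_f$ and $C$ is a cycle modulo $\Gamma'$, then $\Theta(C,\phi)$ is a modular form of weight $d$ up to an additive constant \cite{KM}. Its level involves only the primes at which $\phi$ differs from $1_L$.
\item[(LS)] $H_{d-1}(\Gamma',\Q)=0$. Indeed, by \cite[Theorem 1.8]{LS} the cohomology of $\Gamma'$ in degrees less than $d$ is that of $\SO(2d)/(\SO(d)\times\SO(d))$. Since $d$ is even, the latter lies in even degrees.
\end{enumerate}

\subsection{Special points}\label{sec:special}
Fix $\xi$. We identify $V$ with $E$ in such a way that $L$ is a fractional ideal prime to $p$. Then $Q=\tr Q_F$, where $Q_F(x)=\lambda x\bar x$ and $\lambda N_{E/F}(L)=\dd^{-1}$. Let $T$ be the norm one torus of $E/F$. Choose a real place of $E$ above each real place of $F$, and let $\sgn(x)$ be the product of the signs of $x$ at these $d$ places. On $T(F)\subset\SO(V)$ this agrees with the previous use of $\sgn$.

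Choose a $U$-equivariant map of resolutions from the Koszul complex of $U$ to $P_\bullet$. It gives chains $D\in P_d$ and $D_i\in P_{d-1}$ with
\[
\partial D=\sum_i(u_i-1)D_i,
\]
where the $D_i$ are cycles modulo $U$. The flat of $U$ is the product of the symmetric spaces of the hyperbolic planes $E_v$, $v\mid\infty$. It meets $\Delta_x$ if and only if $Q_F(x)\gg0$, and then transversally in one point. The sign of the intersection changes when a component $x_v$ is replaced by $-x_v$. We choose $\sgn$ to match the orientation of $D$, and obtain
\begin{equation}\label{eq:torus}
\Theta(D,\Phi)=\sum_{x\in U\backslash E,\ Q_F(x)\gg0}\sgn(x)\Phi(x)q^{Q(x)}\qquad\text{for $U$-invariant }\Phi .
\end{equation}
By (LS) there are $C_i\in P_d\otimes\Q$ with $\partial C_i\equiv D_i$ modulo $\Gamma$. The linking numbers in \eqref{eq:R} are defined by $\sum\lk_i(m)q^m=\Theta(C_i,1_L)$. The proof of Lemma \ref{lem:R} will show that other choices change $\sum\log_p\iota(R_m)q^m$ only by a modular form of level one and a constant.

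\begin{example}
Let $l\equiv1$ and $l'\equiv3\pmod4$ be primes different from $p$, with $(\frac lp)=-1$. By weak approximation there are totally real fields $F$ of degree $d$ which are totally ramified at $l$ and $l'$, and in which $p$ has residue degrees $d-1$ and $1$. Put $E=F(\sqrt l)$. By a theorem of Hecke we can write $\dd^{-1}=\lambda\mathfrak b^2$. Then $\mathfrak b\OO_E$ is even unimodular of signature $(d,d)$, so it is isometric to $L$ and gives a special point. The field $H$ contains $\sqrt{-l'}$.
\end{example}

\subsection{The numbers $\alpha_m$}\label{sec:alpha}
Reciprocity maps send uniformizers to arithmetic Frobenius elements. Let $K\subset T(\A_f)$ be the maximal compact subgroup, and put
\[
K^+=K\times T(F_\infty)^0,\qquad\mathcal C=T(F)\backslash T(\A_F)/K^+ .
\]
Note that $T(F)\cap K^+=U$. We let $H/E$ be the class field for which $\rec(z)\mapsto z/\bar z$ identifies $\Gal(H/E)$ with $\mathcal C$. It is unramified at the finite places, and $\Gal(H/F)$ is generalized dihedral. Primes that are inert in $E/F$ split completely in $H/E$. Let $\PP\mid\p$ be the prime of $H$ given by $\iota$.

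For a real place $v$ of $F$, the class $c_v\in\mathcal C$ of $-1\in T(F_v)$ is the complex conjugation at both places of $E$ above $v$. A character of $\mathcal C$, or an element of a $\mathcal C$-module, is called \emph{odd} if all $c_v$ act by $-1$. By Dirichlet's theorem $\OO_H^\times\otimes\Q$ has no nonzero odd element. So every odd divisor of $H$ is the divisor of a unique odd element of $H^\times\otimes\Q$.

We also need the fixed field $\tilde H\subset E^{\rm ab}$ of $\rec(K)$. The commutator subgroup $\Gal(\tilde H/F^{\rm ab})$ of $\Gal(\tilde H/F)$ consists of the elements $\rec(z/\bar z)$, so it is a quotient of $\mathcal C$. A character $\varphi$ of $\mathcal C$ defines a projective dihedral representation of $G_F$. By Tate's theorem \cite[Section 6]{Se} this lifts to an Artin representation. In other words, there is a finite order Hecke character $\psi$ of $E$ with
\begin{equation}\label{eq:psi}
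\psi|_{T(\A_F)}=\varphi .
\end{equation}
Hence $\rec$ identifies $\mathcal C$ with $\Gal(\tilde H/F^{\rm ab})$. The group $\Gal(\tilde H/H)$ is central in $\Gal(\tilde H/F)$. For an inert prime $\q$ we have $T(F_\q)\subset K$, so the decomposition groups at $\q$ are abelian. Thus each prime $\QQ\mid\q$ of $H$ gives a local reciprocity map $\rec_\QQ:F_\q^\times\to\Gal(\tilde H/F)$.

For totally positive $\nu\in\dd^{-1}$, let $\Diff(\nu)$ be the set of inert primes at which $\nu\dd$ has odd valuation. These are the places where $\nu/\lambda$ is not a local norm, so their number is even. Let $\mathcal X(\nu)$ be the finite set of $K^+$-orbits of families $x=(x_v)_{v\notin\Diff(\nu)}$ with $Q_F(x_v)=\nu$, where $x_v\in L_v$ for finite $v$ and $x_v\in E_v$ for real $v$. We view $x$ as an id\`ele of $E$.

\begin{enumerate}
\item[(i)] If $\Diff(\nu)=\emptyset$, then $[x]=\rec(x)$ lies in $\Gal(\tilde H/F^{\rm ab})=\mathcal C$. Letting $\mathcal C$ act as $\Gal(H/E)$, we put $\QQ(x)=[x]^{-1}\PP$ and $e(\nu)=\frac12\ord_\p\nu$.
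\item[(ii)] If $\Diff(\nu)=\{\p,\q\}$, write $g_\QQ=\rec_\QQ(\nu/\lambda)$. For $\QQ\mid\q$, the product $g_\QQ g_\PP\rec(x)$ is trivial on $F^{\rm ab}$ by global reciprocity. Replacing $\QQ$ by $\sigma\QQ$ multiplies it by $\sigma\in\mathcal C$. So there is a unique prime $\QQ(x)\mid\q$ with
\begin{equation}\label{eq:Q}
g_{\QQ(x)}\,g_\PP\rec(x)=1 .
\end{equation}
We put $e(\nu)=\frac12(1+\ord_\q(\nu\dd))$.
\end{enumerate}
Changing the sign of $x_v$ at a real place replaces $\QQ(x)$ by $c_v\QQ(x)$. Hence there is a unique odd $\alpha_\nu\in H^\times\otimes\Q$ with
\[
\operatorname{div}\alpha_\nu=e(\nu)\sum_{x\in\mathcal X(\nu)}\sgn(x)\QQ(x).
\]
For all other $\nu$ we put $\alpha_\nu=1$. Finally, $\alpha_m(\xi)=\prod_{\tr\nu=m}\alpha_\nu$.

\begin{remark}\label{rem:alpha}
\begin{enumerate}
\item For $h\in T(\A_f)$ the lattice $hL$ is isometric to $L$, and defines a special point $\xi^h$. Since $\QQ(hx)=[h]^{-1}\QQ(x)$, we have the reciprocity law $\alpha_m(\xi^h)=[h]^{-1}\alpha_m(\xi)$.
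\item By Hecke's equidistribution theorem there are totally positive $\nu$ with $\nu\dd=\p\q$, for a prime $\q\neq\p$, such that all quotients of conjugates of $\nu$ are less than $1+1/d$. Then $\q$ is inert. A totally positive integer $y\neq1$ has trace at least $d+1$, so $\tr(\nu y)>\tr\nu$. For $m=\tr\nu$, the $\q$-part of $\operatorname{div}\alpha_m$ is therefore $\pm\prod_v(1-c_v)\QQ$. So the stabilizer of $\alpha_m$ in $\mathcal C$ is exactly the common kernel of the odd characters.
\end{enumerate}
\end{remark}

\subsection{$p$-adic modular forms}
Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, and put $\OO_M=\OO/p^M$. For $N$ prime to $p$, let $\mathcal V(N)$ be the union over $k$ of Katz's rings of $p$-adic modular functions over $\OO$ of tame level $\Gamma_1(N^k)$, with poles at the cusps allowed \cite{Katz,Go}. It carries an action $\langle a\rangle$ of $\Z_p^\times$, and the $q$-expansion embeds $\mathcal V_M(N)=\mathcal V(N)/p^M$ into $\OO_M(\!(q)\!)$. A form of weight $k$ for $\Gamma_1(Np^j)$ with coefficients in $\OO$ lies in $\mathcal V(N)$. If its nebentypus at $p$ is $\omega$, then $\langle a\rangle$ acts on it by $a^k\omega(a)$. For coprime $N_1,N_2$ we have
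\begin{equation}\label{eq:level}
\mathcal V_M(N_1)\cap\mathcal V_M(N_2)=\mathcal V_M(1).
\end{equation}
Indeed, on the \'etale Galois cover with full level $(N_1N_2)^k$, an element of the intersection is invariant under both factors of the Galois group.

Let $\mathcal B(N)\subset\OO(\!(q)\!)$ consist of the series which differ by a constant from a weakly holomorphic form of weight $d$ for some $\Gamma_1(N^k)$, with coefficients in $\OO[1/p]$. By the $q$-expansion principle $\mathcal B(N)\subset\mathcal V(N)$, and $\langle a\rangle-a^d$ maps $\mathcal B(N)$ to constants. The quotient
\[
\mathcal N=\OO(\!(q)\!)/\mathcal B(N)
\]
is torsion free.

\section{Theta series with torsion coefficients}\label{sec:theta}

Throughout this section $N>2$ is prime to $p$. The following statement is a version of the integral Kudla--Millson theorem of Kallal and Venkatesh, described in \cite{Kal}. We include a proof for our lattice. It follows their idea of using coherent cohomology, but needs no heat equation because $L$ is split.

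\begin{theorem}\label{thm:KV}
There is a map $b(C,\Phi)\in\mathcal N$, linear in $C\in P_{d-1}$ and in $\Phi:L/NL\to\OO$, such that $b(\gamma C,\Phi)=b(C,\Phi\circ\gamma)$ for $\gamma\in\Gamma$, and
\[
\Theta(C,\Phi)=b(\partial C,\Phi)\quad\text{in }\mathcal N\qquad(C\in P_d).
\]
\end{theorem}

\begin{proof}
\emph{An algebraic class.} Let $Y/\OO$ be the affine curve classifying elliptic curves $\mathcal E$ with an embedding of $\mu_{N^2}$, and let $\omega$ be its Hodge bundle. Let $\mathcal P$ be the rigidified Poincar\'e bundle on $\mathcal E^2$. Put $A=\mathcal E\otimes L$ and $\mathcal L=\mathcal P^{\boxtimes d}\otimes\omega^d$. Since $\mathcal P$ is bilinear and symmetric, $\mathcal L$ has a unique $\Gamma$-linearization which is trivial along the zero section. The cohomology of $\mathcal P$ is a line bundle on $Y$ in degree one \cite[Section 13]{Mu}. So the cohomology of $\mathcal L$ is a line bundle in degree $d$, and
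\begin{equation}\label{eq:equiv}
H^d_\Gamma(A,\mathcal L)=H^d(A,\mathcal L)^\Gamma .
\end{equation}
For $\mathcal D=\{0\}\times\mathcal E$, the restriction of $\mathcal P(\mathcal D)\otimes\omega$ to $\mathcal D$ is canonically trivial. The coboundary of its section $1$ is a class in $H^1(\mathcal E^2,\mathcal P\otimes\omega)$. Let $\vartheta\in H^d(A,\mathcal L)$ be the external product of $d$ copies of this class.

\emph{Fourier expansions.} For the Tate curve, $A$ is uniformized by the analytic torus $\mathbb G_m\otimes L$ over $\OO(\!(q)\!)$, with the $q$-adic topology \cite[Section 5]{Hu}. This torus is an increasing union of affinoids whose restriction maps have dense image, so its structure sheaf is acyclic. Its ring of functions is
\[
\mathcal W=\Big\{\sum_{v\in L}a_v\,q^{Q(v)}\zeta^v:\ a_v\in\OO(\!(q)\!),\ \ \frac{\ord_qa_v+Q(v)}{|v|}\to\infty\Big\}.
\]
The pullback of $\mathcal L$ is trivial, and $l\in L$ acts on its sections by $F(\zeta)\mapsto q^{Q(l)}\zeta^lF(q^l\zeta)$. This action translates the index of $a_v$. The trivialization is determined by the automorphy factor and the rigidification, so it is $\Gamma$-invariant. We get compatible pullback maps
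\[
H^d(A,\mathcal L)\to H^d(L,\mathcal W),\qquad H^d_\Gamma(A,\mathcal L)\to H^d(\Gamma\ltimes L,\mathcal W).
\]

Write $V_\R=V_+\oplus V_-$, so that $Q(v)=|v_+|^2-|v_-|^2$, and write $a_v=\sum a_{v,j}q^j$. An array $(a_{v,j})$ belongs to $\mathcal W$ if and only if it is supported in a set
\[
\{(v,j):\ j+Q(v)\geq g(|v_+|)+g(|v_-|)\},
\]
for some $g$ with $0\leq g'(t)\leq t$ and $g(t)/t\to\infty$. This family of supports is stable under bounded thickening in $v$. The Koszul complex of $L$ is the cellular cochain complex of $V_\R$. Hence $H^*(L,\mathcal W)$ is the cohomology of $V_\R\times\Z$ with supports in this family. After radial homeomorphisms of $V_\pm$, the $j$-th slice becomes $\{|v_-|\leq|v_+|+j-2g(0)\}$. Its complement is contractible for $j<2g(0)$, and otherwise retracts to a sphere in $V_-$. Therefore $H^i(L,\mathcal W)=0$ for $i\neq d$, and $H^d(L,\mathcal W)$ is free over $\OO(\!(q)\!)$ on the class $[V_+]$. In particular the restriction
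\begin{equation}\label{eq:res}
H^d(\Gamma\ltimes L,\mathcal W)\to H^d(L,\mathcal W)
\end{equation}
is injective.

\emph{Comparison.} For $v\in L$ consider the submanifold $\{(z,w):v-w\perp z\}$ of the contractible space $X_\infty\times V_\R$. Intersecting a $d$-chain with these submanifolds gives integers $a_v$. They are supported at bounded distance from a closed subcone of the positive cone. This defines a class $\tau\in H^d(\Gamma\ltimes L,\mathcal W)$. Its restriction to $L$ is $\pm[V_+]$. Apart from the term $v=0$, its restriction to $\Gamma$ is $C\mapsto\sum n(C,v)q^{Q(v)}\zeta^v$.

For one hyperbolic plane, the section $1$ on $\mathcal D$ lifts, up to sign, to the meromorphic function
\[
\sum_{n\in\Z}\frac{\zeta_1^n\zeta_2^nq^{n^2}}{1-\zeta_1q^n},\qquad\text{formally equal to}\quad\sum_{m\geq n}\zeta_1^m\zeta_2^nq^{mn}.
\]
Its coboundary at $(l_1,l_2)$ is the signed sum over the strip between $m-n=0$ and $m-n=l_1-l_2$. This is the intersection cocycle of the positive line $m=n$. Taking products, we see that $\vartheta$ pulls back to $\pm[V_+]$. So the first pullback map is nonzero, and hence injective by the $q$-expansion principle. The class $[V_+]$ is $\Gamma$-invariant, so $\vartheta$ is too. By \eqref{eq:equiv} and \eqref{eq:res}, $\vartheta$ lifts to an equivariant class whose pullback is $\pm\tau$.

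\emph{Restriction.} For $x,y\in\mu_N$ choose $x'\in\mu_{N^2}$ with $Nx'=x$. Then $\mathcal P_{x,y}\cong\mathcal P_{x',Ny}$ is trivial. This does not depend on $x'$, since the Weil pairing vanishes on $\mu_N\times\mu_N$. So $\mathcal L$ restricts to $\omega^d$ on $\mu_N\otimes L$. On the Tate curve this is the trivialization used above, so it is $\Gamma$-invariant. Restricting $\vartheta$ to $\mu_N\otimes L$ gives a class in
\[
H^d\big(\Gamma,\ H^0(Y,\omega^d)\otimes\Z[L/NL]\big).
\]
Up to sign and constant terms, its $q$-expansion is the class of $C\mapsto\Theta(C,\cdot)$. That class therefore vanishes modulo $\mathcal B(N)$.
\end{proof}

Now fix a special point and a homomorphism $\ell:E^\times\to\OO$. Let $\mathcal S_N$ be the space of $K$-invariant $\Q$-valued Schwartz functions which agree with $1_L$ at the primes not dividing $N$, and on whose support $Q$ is integral. For $\phi\in\mathcal S_N$ choose a congruence subgroup $\Gamma'\supset U$ fixing $\phi$. By (LS) there are $C_i\in P_d\otimes\Q$ with $\partial C_i\equiv D_i$ modulo $\Gamma'$. We put
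\[
\mathcal R(\phi)=\Theta(D,\phi\ell)-\sum_i\ell(u_i)\Theta(C_i,\phi)\ \in\mathcal N\otimes\Q .
\]
Thus $\mathcal R(1_L)=\sum\ell(R_m)q^m$.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item $\mathcal R(\phi)$ does not depend on $\Gamma'$, on the $C_i$, or on the map of resolutions. In particular, it is linear in $\phi$.
\item If $\gamma\in T(F)$ is a unit outside $N$, then $\mathcal R(\phi\circ\gamma^{-1})=\sgn(\gamma)\mathcal R(\phi)$.
\item Suppose that $\phi$ is a function $L/NL\to\Z_{(p)}$. Let $\Phi':L/NL\to\OO_M$ be such that $\phi\ell+\Phi'$ is $U$-invariant. Then $\mathcal R(\phi)\in\mathcal N$, and $\Theta(D,\phi\ell+\Phi')=\mathcal R(\phi)$ in $\mathcal N/p^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two choices of $C_i$ differ by a cycle, which contributes zero by (KM). To compare two groups $\Gamma'$, pass to their intersection. A second map of resolutions is homotopic to the first. So there are $h_i\in P_d$ with $D_i'-D_i\equiv\partial h_i$ modulo $U$, and $D'-D=\sum(u_i-1)h_i$ up to a boundary. We may take $C_i'=C_i+h_i$. The two changes cancel, because $\Theta((u_i-1)h_i,\phi\ell)=\ell(u_i)\Theta(h_i,\phi)$.

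(2) Compute $\mathcal R(\phi\circ\gamma^{-1})$ with the chains $\gamma D$ and $\gamma C_i$. The result is $\sgn(\gamma)(\mathcal R(\phi)+\ell(\gamma)\Theta(D,\phi))$. The last term vanishes by (KM).

(3) Take $\Gamma'\subset\Gamma$. Theorem \ref{thm:KV} gives $\Theta(C_i,\phi)=b(\partial C_i,\phi)=b(D_i,\phi)\in\mathcal N$. By assumption $\Phi'\circ u-\Phi'=-\ell(u)\phi$ for $u\in U$. Hence, modulo $p^M$,
\[
\Theta(D,\Phi')=\sum_ib(D_i,\Phi'\circ u_i-\Phi')=-\sum_i\ell(u_i)b(D_i,\phi).\qedhere
\]
\end{proof}

\section{The deformation of the theta series}\label{sec:def}

Fix a special point and an odd character $\varphi$ of $\mathcal C$. Choose $\psi$ as in \eqref{eq:psi}. On local units $\psi$ factors through the norm to $F$. After twisting by a character of $F$, we may therefore assume that it is unramified at $p$. The representation $\rho=\Ind_E^F\psi$ is totally odd, and every inertia group acts by scalars. We choose a basis in which
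\[
\rho|_{G_E}=\begin{pmatrix}\psi&0\\0&\psi'\end{pmatrix},\qquad\rho(\mathrm{Frob}_\PP)=\mu(p)\,w,\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Here $\psi'(z)=\psi(\bar z)$, so that $\psi/\psi'=\varphi$ on $G_E$, and $\mu$ is an unramified character of $F_\p^\times$.

\subsection{Modularity}
Let $S$ be a finite set of primes $\q$ of $F$ with $N\q\equiv1\pmod p$, at which $\rho$ is unramified and Frobenius has trace zero. Let $N$ be the product of their residue characteristics, and put $\Sigma=S\cup\{\p,\p'\}$. Let $\eps^2=0$, and let $\varrho:G_F\to\mathrm{GL}_2(\OO_M[\eps])$ be a deformation of $\rho$ with the same determinant. Suppose that $\varrho$ agrees with $\rho$ on the inertia groups outside $\Sigma$. Suppose also that for each $v\in\Sigma$ we are given a free rank one quotient $\mu_v$ of $\varrho|_{G_v}$.

For $v\notin\Sigma$ the restriction $\varrho|_{G_v}$ is abelian, and we view it as a representation of $F_v^\times$. We define functions $W_v$ on $F_v^\times$, supported on $\OO_{F,v}$, by
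\[
W_v(u\varpi^j)=\rho(u)\tr\operatorname{Sym}^j\varrho(\varpi)\quad(v\notin\Sigma),\qquad W_v(y)=\mu_v(y)\quad(v\in\Sigma).
\]
Here $u$ is a unit, so that $\rho(u)$ is a scalar, and $\varpi$ is a uniformizer.

\begin{proposition}\label{prop:mod}
For any finite id\`ele $\beta$ generating $\dd$, the series
\[
\sum_{\nu\gg0}\prod_vW_v(\nu\beta_v)\,q^{\tr\nu}
\]
lies in $\mathcal V_M(N)[\eps]$, and $\langle a\rangle$ acts on it by $a^d\mu_\p(a)^2\mu_{\p'}(a)^2$.
\end{proposition}

\begin{proof}
Let $\chi$ be the cyclotomic character, and $\chi_1$ its projection to $1+p\Z_p$. Twisting $\varrho$ by $\chi_1^{1/2}$ only multiplies the series by a unit. Let $R$ be the universal deformation ring of $\bar\rho$ for the determinant $\chi_1\det\rho$ and the above local conditions. The twist of $\varrho$ gives a map $R\to\OO_M[\eps]$.

Since $d$ is even, there is a totally definite quaternion algebra over $F$ which splits at all finite places. Consider its nearly ordinary forms of weight two with the corresponding central character. We take level $\Gamma_1$ at $S$ and unipotent level $p^\infty$ at $p$. At $v\notin\Sigma$ we let $\mathrm{GL}_2(\OO_{F,v})$ act through $\rho\circ\det$. Localize at $\bar\rho$ and the $\bar\mu_v$, and let $\mathbf M$ be the dual. This is an $R$-module. It is nonzero, because the chosen ordinary stabilization of the weight one form attached to $\rho$ lies in a Hida family \cite{Wi}.

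We use the following two results \cite{Di,Fu,Hi}.
\begin{enumerate}
\item[(A)] $\mathbf M$ is finite free over the completed group ring $\Lambda$ of the pro-$p$ part of $\prod_{v\in\Sigma}\OO_{F,v}^\times$. Modulo the augmentation ideal, $R$ and $\mathbf M$ become the ring $R_0$ and the module $\mathbf M_0$ of the minimal problem of weight two.
\item[(B)] (Taylor--Wiles, Diamond, Fujiwara.) $\mathbf M_0$ is free over $R_0$.
\end{enumerate}
Let us check their hypotheses. The prime $p\geq5$ is unramified in $H$, so $H$ is linearly disjoint from $F(\zeta_p)$ over $F$. Since $\bar\varphi\neq1$, the restriction of $\bar\rho$ to $F(\zeta_p)$ is absolutely irreducible. Its image has order prime to $p$, and so have the finite stabilizers in the quaternion algebra. At each $v\in\Sigma$ the ratio of the two residual characters is unramified of order two. It is thus different from $1$ and from $\bar\chi^{\pm1}$. The minimal local conditions have tangent spaces of dimension $h^0(G_v,\operatorname{ad}^0\bar\rho)$ for $v\nmid p$, and $h^0(G_v,\operatorname{ad}^0\bar\rho)+[F_v:\Q_p]$ for $v\mid p$. As $\bar\rho$ is totally odd, the Selmer group and the dual Selmer group have the same dimension.

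By (A), (B) and Nakayama's lemma, $\mathbf M$ is free over $R$. So the prime ideals of $R$ given by cuspidal representations $\pi$ of weight two have intersection zero. By compactness, our map factors through the image $\mathbb T$ of $R$ in a finite product $\prod_\pi\overline\Q_p$.

Form the series $\mathbf F\in\mathbb T[[q]]$ from the universal deformation. At each $\pi$, the function $W_v$ is the Kirillov function of an $\mathrm{SL}_2(\OO_{F,v})$-fixed vector for $v\notin\Sigma$, and of a $U_v$-eigenvector for $v\in\Sigma$. So the $\pi$-component of $\mathbf F$ is the diagonal restriction of a Hilbert cusp form of weight two. It is a form of weight $2d$ for some $\Gamma_1(Np^j)$. Let $\mu_v'$ be the character of the subrepresentation at $v\mid p$. Since $\chi(\rec_va)=a^{-[F_v:\Q_p]}$, the nebentypus of this form at $p$ is $a^{-d}\prod_{v\mid p}(\mu_v/\mu_v')(a)$.

Every linear form $\mathbb T\to\OO$ is a linear combination of the projections to the $\pi$. It thus maps $\mathbf F$ to a classical form with integral coefficients. Hence $\mathbf F\in\mathcal V(N)\otimes\mathbb T$, with weight $a^d\prod_{v\mid p}(\mu_v/\mu_v')(a)$. This expression does not change under twisting, and for $\varrho$ we have $\mu_v\mu_v'=1$ on units.
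\end{proof}

\subsection{Construction of the deformation}
Fix a real place $v_0$ of $F$.

\begin{lemma}\label{lem:primes}
For each $M\geq1$ there is a finite set $S$ of primes $\q=\mathfrak l\bar{\mathfrak l}$ split in $E$, avoiding any given finite set of primes, such that
\begin{enumerate}
\item $N\q\equiv1\pmod{p^M}$, and the Frobenius of $\mathfrak l$ in $\mathcal C$ is $c_{v_0}$;
\item the map $U/U^{p^M}\to\prod_{\q\in S}(\OO_E/\mathfrak l)^\times\otimes\Z/p^M$ is split injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $H$ and $E(\zeta_{p^M})$ are linearly disjoint over $E$, because of their ramification at $p$. An element $u\in U\setminus U^p$ is not a $p$-th power in $E$. So $E(u^{1/p})/E$ is not Galois, and $u^{1/p}$ does not lie in the abelian extension $H(\zeta_{p^M})$ of $E$. By Chebotarev's theorem there are infinitely many primes $\mathfrak l$ of degree one which satisfy (1) and modulo which $u$ is not a $p$-th power. Finitely many such primes make the map in (2) injective modulo $p$, and hence split injective.
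\end{proof}

From now on
\[
\ell=\mathsf n\cdot\log_p\circ\,\iota ,
\]
where $\mathsf n$ is a multiple of $|\mathcal C|$ that clears the denominators appearing below. It will not depend on $M$ or $S$. We take $S$ prime to $L$ and to the conductors of the characters $\psi$.

\emph{The diagonal part.} By Lemma \ref{lem:primes} there is a character $\eta_0:K^+/U\to\OO_M$ which equals $-\frac12\log_p\iota$ at $\p$, is tame at $S$, and is trivial elsewhere. The group $K^+/U$ has index $|\mathcal C|$ in $T(F)\backslash T(\A_F)$. So
\[
\eta(z)=\eta_0\big((z/\bar z)^{\mathsf n}\big)
\]
is an additive id\`ele class character of $E$. It is trivial on $\A_F^\times$ and at all inert primes other than $\p$, and $\eta_\p(z)=\frac12\ell(\bar z/z)$. Put $\tilde\psi=\psi(1+\eps\eta)$. Then $\Ind\tilde\psi=(1+\eps\mathbf c_1)\rho$ for a cocycle $\mathbf c_1$ with values in diagonal matrices of trace zero.

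\emph{The antidiagonal part.} For $z\in(H\otimes_FF_\p)^\times$ put
\[
\Log_\varphi(z)=\sum_{\sigma\in\mathcal C}\varphi(\sigma)\ell(\sigma z).
\]
This vanishes on $\OO_H^\times$ because $\varphi$ is odd, so it also makes sense on divisors of $H$. For the same reason there is a unique $\OO[1/p]$-valued id\`ele class character $\kappa$ of $H$ which is unramified outside $\p$ and equals $\Log_\varphi$ on the units above $\p$. It satisfies $\kappa(\sigma z)=\varphi(\sigma)^{-1}\kappa(z)$. Evaluating it on a generator of a power of a prime gives
\begin{equation}\label{eq:kappa}
\kappa(\varpi_\QQ)=-\Log_\varphi\QQ\quad(\QQ\nmid\p),\qquad\kappa_\PP(z)=\ell(z)-\ord_\p(z)\Log_\varphi\PP\quad(z\in E_\p^\times).
\end{equation}
Let $\kappa'$ be the conjugate of $\kappa$ under $\mathrm{Frob}_\PP$. The homomorphism $\left(\begin{smallmatrix}0&\kappa'\\\kappa&0\end{smallmatrix}\right)$ on $G_H$ is $G_F$-equivariant for $\operatorname{ad}\rho$. By inflation and restriction it extends to a cocycle $\mathbf c_2$ on $G_F$ with values in antidiagonal matrices. We choose $\mathsf n$ so that $\mathbf c_2$ is integral.

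We now define
\[
\varrho=(1+\eps\mathbf c)\rho,\qquad\mathbf c=\mathbf c_1+\mathbf c_2 .
\]
It has determinant $\det\rho$. It agrees with $\rho$ on the inertia groups outside $S\cup\{\p\}$, since these lie in $G_H$. On $G_E$ it has the same characteristic polynomials as $\Ind\tilde\psi$.

\begin{lemma}\label{lem:ord}
At $\q\in S$ we have $\varrho\cong\tilde\psi_{\mathfrak l}\oplus\tilde\psi_{\bar{\mathfrak l}}$. At $\p'$, $\varrho$ is a sum of two residually distinct unramified characters. At $\p$ it has the quotient
\[
\mu_\p(y)=\mu(y)\big(1+\tfrac\eps2\kappa_\PP(y)\big),
\]
and $\mu_\p(z\bar z)=\tilde\psi_\p(z)(1+\eps\kappa_\PP(z))$ for $z\in E_\p^\times$.
\end{lemma}

\begin{proof}
At $\q\in S$ the character $\varphi$ is unramified of order two, and $N\q\equiv1\pmod p$. So $H^1(G_\q,\OO_M(\varphi))=0$, which gives the first claim. At $\p'$ the representation is unramified, and Frobenius has distinct eigenvalues modulo the maximal ideal.

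On $E_\p^\times=H_\PP^\times$ we have, by \eqref{eq:kappa},
\[
\mathbf c(z)=\begin{pmatrix}\eta(z)&\kappa(\bar z)\\\kappa(z)&-\eta(z)\end{pmatrix},\qquad2\eta(z)=\kappa(\bar z)-\kappa(z).
\]
Both columns therefore sum to $\eta(z)+\kappa(z)=\frac12\kappa(z\bar z)$. So the linear form $(1,1)$, which defines the quotient $\mu$ of $\rho$, is an eigenvector of $\varrho$ on the subgroup $G_{E_\p}$. The obstruction to deforming this quotient on $G_{F_\p}$ is a class in $H^1$. It vanishes, since it vanishes on a subgroup of index two. The deformed character is determined by its values on norms, which gives the formulas.
\end{proof}

\section{The Fourier expansion of the deformation}\label{sec:fourier}

By Lemma \ref{lem:ord}, Proposition \ref{prop:mod} applies to $\varrho$, with either choice of character at $\p'$ and at each $\q\in S$. The weight is always
\begin{equation}\label{eq:weight}
a\mapsto a^d(1+\eps\,\mathsf n\log_pa).
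\end{equation}
So we may replace $W_v$ at these primes by a linear combination of the two choices. At $\p'$ we take the combination $\tr\operatorname{Sym}^j\varrho(\varpi)$. At $\q\in S$ we take the average. Modulo $\eps$ this average also equals $\tr\operatorname{Sym}^j\rho(\varpi)$, since the two eigenvalues are opposite.

For $\q\in S$ write $x=(x_1,x_2)\in L_\q=\mathfrak o\times\mathfrak o$, where $\mathfrak o=\OO_{F,\q}$, and put
\[
\Phi_\q(x)=\tfrac12\,1_{\mathfrak o\times\mathfrak o^\times}(x)\big(1+\eps\eta_\q(x_2,x_2^{-1})\big)+\tfrac12\,1_{\mathfrak o^\times\times\mathfrak o}(x)\big(1+\eps\eta_\q(x_1^{-1},x_1)\big).
\]
Then $\tilde\psi_\q\Phi_\q$ is $K$-invariant. Its sum over the orbits with $x_1x_2=y$ is $\frac12(\tilde\psi_\q(y,1)+\tilde\psi_\q(1,y))=W_\q(y)$. The product $\Phi=\prod_{\q\in S}\Phi_\q$ is a function on $L/NL$ which does not depend on $\varphi$. We write $\Phi=\phi+\eps\Phi'$, with $\phi$ taking values in $\Z[\frac12]$.

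Let $z_L$ be a finite id\`ele generating $L$ and trivial at $\Sigma$, and take $\beta=(\lambda z_L\bar z_L)^{-1}$. As $\varphi$ is odd, $\sgn(x)\psi_\infty(x)$ is a constant sign $\delta$ on $\{x\in E_\infty:Q_F(x)\gg0\}$. We put
\[
a_\varphi(\nu)=2^d\delta\,\tilde\psi(z_L)\prod_vW_v(\nu\beta_v).
\]

\begin{proposition}\label{prop:coef}
If $\Diff(\nu)\neq\emptyset$, then $a_\varphi(\nu)=-\eps\Log_\varphi\alpha_\nu$. If $\Diff(\nu)=\emptyset$, then
\[
a_\varphi(\nu)=\sum_{x\in\mathcal X(\nu)}\sgn(x)\varphi([x])\big(1+\eps\eta(x)+\eps\ell(x_\p)\big)\Phi(x)\ -\ \eps\Log_\varphi\alpha_\nu .
\]
\end{proposition}

\begin{proof}
We distribute $\tilde\psi(z_L)$ over the local factors. At an inert prime $\q\neq\p$, Frobenius has determinant $-\psi(\varpi)$ and trace $\eps t$ for some $t$. Hence
\begin{equation}\label{eq:sym}
\tr\operatorname{Sym}^j\varrho(\varpi)=\begin{cases}\psi(\varpi)^{j/2},&j\text{ even},\\ \eps t\,\frac{j+1}2\,\psi(\varpi)^{(j-1)/2},&j\text{ odd}.\end{cases}
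\end{equation}
It follows that for a finite $v\notin\Diff(\nu)\cup S\cup\{\p\}$, split or inert, the local factor is the sum of $\tilde\psi_v(x_v)$ over the $K$-orbits of $x_v\in L_v$ with $Q_F(x_v)=\nu$. At $S$ the same holds with the weight $\Phi_\q$. The factor $2^d\delta$ is the sum of $\sgn(x)\psi_\infty(x)$ over the archimedean orbits. In a term divisible by $\eps$ we may omit $\Phi$, by the remark on the average.

Suppose that $\Diff(\nu)=\emptyset$. By Lemma \ref{lem:ord} the factor at $\p$ is $\tilde\psi_\p(x_\p)(1+\eps\kappa_\PP(x_\p))$. We have $\tilde\psi(x)=\varphi([x])(1+\eps\eta(x))$. The claim now follows from \eqref{eq:kappa}, since $\ord_\p x_\p=e(\nu)$ and $\varphi([x])\Log_\varphi\PP=\Log_\varphi([x]^{-1}\PP)$.

If $\Diff(\nu)$ contains two primes other than $\p$, then $a_\varphi(\nu)=0$ by \eqref{eq:sym}, and $\alpha_\nu=1$.

There remains the case $\Diff(\nu)=\{\p,\q\}$. Let $\QQ\mid\q$ and $h=\rec_\QQ(\varpi)$. The cocycle relation gives $2t=\tr(\mathbf c(h^2)\rho(h))$. Moreover $h^2$ is the Frobenius of $\QQ$ in $G_H$, so that
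\[
\mathbf c(h^2)=\begin{pmatrix}0&\kappa'(\varpi_\QQ)\\\kappa(\varpi_\QQ)&0\end{pmatrix}.
\]
By \eqref{eq:sym}, the factors at $\p$ and $\q$ together give
\[
\tfrac\eps2\,e(\nu)\,\mu(\nu/\lambda)\tr\big(\mathbf c(h^2)\rho(g_\QQ)\big).
\]
Put $g=g_\QQ g_\PP$. Since $\rho(g_\PP)=\mu(\nu/\lambda)w$, we have
\[
\mu(\nu/\lambda)\rho(g_\QQ)=\rho(g)w=\begin{pmatrix}0&\psi(g)\\\psi'(g)&0\end{pmatrix}.
\]
This matrix commutes with $\mathbf c(h^2)$, so the two summands of the trace are equal. The two factors thus give $\eps\,e(\nu)\kappa(\varpi_\QQ)\psi(g)$, for any choice of $\QQ$. In the summand for $x$ we take $\QQ=\QQ(x)$. Then $\psi(g)\psi(x)=1$ by \eqref{eq:Q}, and \eqref{eq:kappa} gives
\[
a_\varphi(\nu)=-\eps\,e(\nu)\sum_x\sgn(x)\Log_\varphi\QQ(x)=-\eps\Log_\varphi\alpha_\nu .\qedhere
\]
\end{proof}

The denominators of the $R_m$ and the $\alpha_m$ are bounded. So we may choose $\mathsf n$ such that $\ell(R_m)$ and $\ell(\alpha_m)$ are integral for all $m$. Put
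\[
G_\xi=\sum_{m\geq1}\big(\ell(R_m)-\ell(\alpha_m)\big)q^m .
\]
This series does not depend on $M$ or $S$.

\begin{proposition}\label{prop:sum}
There is $g\in\mathcal B(N)$ such that
\[
\mathsf n\big(\Theta(D,1_L)+\eps(G_\xi+g)\big)
\]
lies in $\mathcal V_M(N)[\eps]$ and has weight \eqref{eq:weight}.
\end{proposition}

\begin{proof}
We sum Proposition \ref{prop:coef} over the odd characters. Its right-hand side vanishes if $\varphi$ is not odd, as one sees by changing the sign of $x$ at a real place. So we may sum over all characters. This isolates the orbits with $[x]=1$. By Hasse's norm theorem these correspond to the $x\in U\backslash L$ with $Q_F(x)=\nu$, and $\eta(x)=0$ for such $x$. The function $(1+\eps\ell)\Phi$ is $U$-invariant by construction. Using \eqref{eq:torus} we find
\[
\sum_{\varphi\text{ odd}}\sum_\nu a_\varphi(\nu)q^{\tr\nu}=|\mathcal C|\Big(\Theta(D,1_L)+\eps\,\Theta(D,\phi\ell+\Phi')-\eps\sum_m\ell(\alpha_m)q^m\Big).
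\]
In the first term we again used that $\Phi$ may be omitted modulo $\eps$. By Lemma \ref{lem:R}(3), and since $\mathcal N$ is torsion free, it remains to show that $\mathcal R(\phi)=\mathcal R(1_L)$.

For $\q\in S$ let $t=(\varpi,\varpi^{-1})\in T(F_\q)$. Its class in $\mathcal C$ is $c_{v_0}$. So $t$ acts on $K$-invariant functions like an element $\gamma\in T(F)$ which is a unit outside $\q$ and has $\sgn(\gamma)=-1$. By Lemma \ref{lem:R}(2) it changes the sign of $\mathcal R$. We also have
\[
(1-t)1_{\mathfrak o\times\mathfrak o}=1_{\mathfrak o^\times\times\mathfrak o}-t\,1_{\mathfrak o\times\mathfrak o^\times}.
\]
Hence $\mathcal R$ does not change if the factor $\frac12(1_{\mathfrak o^\times\times\mathfrak o}+1_{\mathfrak o\times\mathfrak o^\times})$ is replaced by $1_{\mathfrak o\times\mathfrak o}$. Doing this for each $\q\in S$ turns $\phi$ into $1_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
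Use the same $\OO$ and $\mathsf n$ for all $\xi_j$, and put $G=\mathsf n\sum n_jG_{\xi_j}$. Since $Z$ is null-homologous, $\sum n_j\Theta(D_{\xi_j},1_L)=0$. Fix $M$, and let $N$ be the product of the auxiliary levels of the $\xi_j$. By Proposition \ref{prop:sum} there is $g\in\mathcal B(N)$ such that $G+g$ lies in $\mathcal V_M(N)$ and has weight $a\mapsto a^d$. Hence $G\in\mathcal V_M(N)$, and $(\langle a\rangle-a^d)G$ is constant modulo $p^M$.

By Lemma \ref{lem:primes} we can repeat this with a level prime to $N$. Then \eqref{eq:level} shows that $G\in\mathcal V_M(1)$. As $M$ was arbitrary, $G\in\mathcal V(1)$, and $(\langle a\rangle-a^d)G$ is a constant $\gamma_a$. Let $a$ be a topological generator of $\Z_p^\times$. Then $G+\gamma_a/(a^d-1)$ has weight $d$, and it has no pole at the cusp.
\end{proof}

\section{Application: Values of $p$-adic Borcherds products}\label{sec:products}

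\subsection{Construction of the products}
Let $\mathbb P$ be the space of lines in $V\otimes\Q_p$, and $\mathcal Q\subset\mathbb P$ the set of isotropic lines. Recall that $X_p$ consists of the isotropic lines in $V\otimes\C_p$ that are orthogonal to no element of $\mathcal Q$.

Let $\Div$ be the group of locally finite sums, on $\mathbb P\setminus\mathcal Q$, of positive rational lines $[v]$. We identify $[v]$ with the divisor $\langle v,\cdot\rangle=0$ on $X_p$. The Kudla--Millson divisor of $f\in\mathscr F$ is the $\Gamma_p$-cocycle
\[
\mathscr D_f(C)=\sum_mc_f(-m)\sum_{v\in L[1/p],\ Q(v)=m}n(C,v)[v]\ \in\Div .
\]
Let $\Meas$ be the group of $\Z$-valued measures on $\mathbb P$ of total mass zero whose restriction to $\mathbb P\setminus\mathcal Q$ lies in $\Div$. The group $C(\mathcal Q,\Z)$ of locally constant functions is free, so there is an exact sequence
\begin{equation}\label{eq:meas}
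0\to\operatorname{Hom}(C(\mathcal Q,\Z)/\Z,\Z)\to\Meas\to\Div\to0 .
\end{equation}
We can integrate $v\mapsto\langle v,\xi\rangle/\langle v,\xi'\rangle$ multiplicatively against $\mathbf m\in\Meas$, as a limit of Riemann products. On a given affinoid of $X_p$, the integrand is a continuous family of units for $v$ near $\mathcal Q$, and only finitely many other $v$ contribute. This defines an equivariant map $\Meas\to\mathcal M^\times/\C_p^\times$ which is compatible with divisors.

For four variables, Gehrmann and Sprehe \cite{GS} proved finiteness statements like the following one by means of the tree. We use instead a comparison of compact and parabolic induction, as in \cite{HV}.

\begin{lemma}\label{lem:finite}
The groups $H_i(\Gamma_p,C(\mathcal Q,\Z))$ are finitely generated.
\end{lemma}

\begin{proof}
Let $\mathsf G=\SO(V\otimes\Q_p)$, and write $\mathcal Q=\mathsf G/\mathsf M\mathsf N$, with Levi factor $\mathsf M$ and opposite radical $\mathsf N^-$. Let $t$ be a central element of $\mathsf M$ which strictly contracts $\mathsf N^-$. The barycentric subdivision of the reduced building of $\mathsf M$ gives a finite resolution of $\Z$ by finite sums of modules $\Z[\mathsf M/\mathsf M_0t^\Z]$, with $\mathsf M_0$ compact open. Inducing it to $\mathsf G$, we are reduced to the cokernel of the injective map $t-1$ on $C_c(\mathsf G/\mathsf M_0\mathsf N,\Z)$.

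Choose a compact open subgroup $I_0=\mathsf N_0^-\mathsf M_0\mathsf N_0$, and put $I_k=t^kI_0t^{-k}$. Map $\Z[\mathsf G/I_k]$ to $\Z[\mathsf G/I_{k+1}]$ by sending $gI_k$ to the sum of the cosets in $gI_kI_{k+1}$. Then $gI_k\mapsto1_{gI_k\mathsf N}$ defines a map
\[
\varinjlim\Z[\mathsf G/I_k]\to C_c(\mathsf G/\mathsf M_0\mathsf N,\Z).
\]
It is surjective, because the groups $t^k\mathsf N_0^-t^{-k}$ shrink to the identity. To see that it is injective, fix $g_1,\dots,g_r\in\mathsf G$. The sets $(g_i\mathsf N_0^-)^{-1}g_j\mathsf N_0^-\cap\mathsf M_0\mathsf N$ are compact, so they lie in $I_k$ for large $k$. Two cosets $g_inI_k$ and $g_jn'I_k$, with $n,n'\in\mathsf N_0^-$, are then equal as soon as their images meet.

The group $H_i(\Gamma_p,\Z[\mathsf G/I_0])$ is a finite sum of homology groups of arithmetic groups. So it is finitely generated \cite{BS}. The homology of the limit is obtained from it by inverting a Hecke operator $\mathsf U$, and $t$ acts as $\mathsf U^{\pm1}$. Inverting $\mathsf U$ changes neither the kernel nor the cokernel of $\mathsf U-1$. The lemma follows.
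\end{proof}

For $k\geq1$ let $\Omega_k\subset\mathbb P$ be the set of lines whose primitive generators satisfy $p^{2k}\mid Q(v)$. Reduction modulo $p^k$ partitions $\Omega_k$ into finitely many \emph{balls}. The group $\Gamma$ permutes them transitively, since it is transitive on the primitive isotropic vectors of $L$. Write $L=\Z e\oplus L_0\oplus\Z e'$ with a hyperbolic pair $e,e'$. The ball containing $[e]$ is
\[
B_k=\{[e+y+be']:\ y\in p^kL_0\otimes\Z_p,\ b\in p^{2k}\Z_p\}.
\]
Let $\Gamma_k$ be its stabilizer in $\Gamma$. The element $s=\operatorname{diag}(p^{-1},1,p)\in\Gamma_p$ satisfies
\begin{equation}\label{eq:balls}
B_k=s^{k-1}B_1,\qquad\Gamma_k\subset s^{k-1}\Gamma_1s^{1-k}.
\end{equation}
The \emph{residue} of a $\Gamma_p$-cocycle $\mathbf m:P_d\to\Meas$ is the class of $C\mapsto\mathbf m(C)(B_1)$ in $H^d(\Gamma_1,\Z)$. We let $\mathscr F_0$ consist of the $f\in\mathscr F$ such that
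\begin{enumerate}
\item[(F1)] $\sum_mc_f(-m)a_g(m)=0$ for all $g=\sum a_g(m)q^m\in M_d(\Gamma_0(p))$;
\item[(F2)] $\mathscr D_f$ lifts to a $\Gamma_p$-cocycle $\mathbf m$ with values in $\Meas$ and residue zero.
\end{enumerate}
By \eqref{eq:meas} and Lemma \ref{lem:finite}, the obstruction to lifting lies in a finitely generated group. The same is true of the residue. Hence $\mathscr F/\mathscr F_0$ is finitely generated. For $f\in\mathscr F_0$ we let $J_f$ be the image of any $\mathbf m$ as in (F2).

\subsection{The special values}
We represent a special point by the vector $\xi$ with $\langle x,\xi\rangle=\iota(x)$. It is orthogonal to no nonzero rational vector, so it lies on none of our divisors. The plane $L_{\p'}$ is anisotropic modulo $p$. Hence $\langle v,\xi\rangle$ is a unit for all primitive $v$ with $[v]\in\Omega_1$.

Let $Z=\sum n_j\xi_j$ be null-homologous, say $\sum n_jD_{\xi_j}\equiv\partial C$ modulo $\Gamma$. Then
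\[
\tilde Z=\sum n_jD_{\xi_j}\otimes\xi_j-\partial(C\otimes\xi_1)
\]
is a $d$-cycle for $\Gamma$ with coefficients in the formal sums of special points of degree zero. We define $J_f[Z]\in\C_p^\times$ as the value of $J_f$ on $\tilde Z$. The next proof shows that this does not depend on $C$. If $J_f$ lifts to $\mathcal M^\times$, it is the product of the values of the lift at the $\xi_j$, with exponents $n_j$.

\begin{proposition}\label{prop:limit}
For $f\in\mathscr F_0$ and $k\geq0$ we have
\[
\log_pJ_f[Z]\equiv\sum_mc_f(-m)\log_pR_{mp^{2k}}[Z]\pmod{p^{k+1}}.
\]
\end{proposition}

\begin{proof}
Since $p^2\nmid m$, the restriction of $\mathbf m(C)$ to $\mathbb P\setminus\Omega_{k+1}$ is given by the finite sum of vectors
\[
Y(C)=\sum_mc_f(-m)\sum_{v\in L,\ Q(v)=mp^{2k}}n(C,v)\,(v)\ \in\Z[L].
\]
The masses of $\mathbf m(C)$ on the balls of $\Omega_{k+1}$ form a $\Gamma$-cocycle with values in $\Z[\Gamma/\Gamma_{k+1}]$. It is a coboundary, by (F2), \eqref{eq:balls} and Shapiro's lemma. As $P_\bullet$ is free, we can lift a primitive to an equivariant map $\beta:P_{d-1}\to\Z[\Gamma e]$. Then $Y'=Y+\beta\circ\partial$ is a $\Gamma$-cocycle with values in sums of vectors of degree zero. The measure $\mathbf m(C)-Y'(C)$ is supported on $\Omega_{k+1}$ and has mass zero on every ball.

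For special points $\xi,\xi'$, the function $\langle v,\xi\rangle/\langle v,\xi'\rangle$ is a unit, and is constant modulo $p^{k+1}$, on every ball. So the values of $\mathbf m$ and $Y'$ on $\tilde Z$ agree up to a factor congruent to $1$ modulo $p^{k+1}$.

Replacing each vector $v$ in $Y'$ by $\langle v,\cdot\rangle$ gives a cocycle with values in rational functions, and not merely in functions modulo scalars. It is therefore trivial on $\partial(C\otimes\xi_1)$. Since $\partial D=\sum(u_i-1)D_i$, its value on $D\otimes\xi$ is
\[
\prod_m\prod_{x\in L,\ Q(x)=mp^{2k}}\iota(x)^{c_f(-m)n(D,x)}\ \prod_i\iota(u_i)^{\deg\beta(D_i)}.
\]
Finally, $\deg Y'=0$ gives
\[
\deg\beta(D_i)=\deg\beta(\partial C_i)=-\deg Y(C_i)=-\sum_mc_f(-m)\lk_i(mp^{2k}).
\]
Comparing with \eqref{eq:R} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G=\sum a_G(m)q^m$ be the form of Theorem \ref{thm:A}. By Hida's theory \cite{Go,Hi2}, a $p$-adic modular form of weight $d\geq3$ and tame level one is the sum of an element of $M_d(\Gamma_0(p))$ and a form on which the powers of $U_p$ tend to zero. The space $M_d(\Gamma_0(p))$ is stable under $U_p$. So (F1) gives
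\[
\lim_{k\to\infty}\sum_mc_f(-m)a_G(mp^{2k})=0 .
\]
Together with Proposition \ref{prop:limit}, this is the asserted formula.
\end{proof}

\end{document}
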